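\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}

\def\eps{\varepsilon}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\gD{\mathcal{D}}
\def\gF{\mathcal{F}}
\def\one{\mathbf{1}}
\def\ez{\mathbf{e}_0}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\per}{per}

\title{Approximating partition functions of unbounded degree\\ without a zero-free path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barvinok's interpolation method approximates a partition function when a zero-free region joins the
target to a trivial point. We prove that the region does not have to be connected. Consider a spin
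system with complex weights on a graph of arbitrary degree, with bounded total interaction at each
vertex. Suppose that its partition function is nonzero whenever every vertex, independently, has an
activity close to its target value or close to zero. Then the partition function has a fully
polynomial randomized approximation scheme (FPRAS), and a deterministic quasi-polynomial time
approximation algorithm.

The condition is tight. For every family of such systems closed under pinning and disjoint unions,
either it holds uniformly and all sufficiently small perturbations of the family have an FPRAS, or
arbitrarily small perturbations are \#P-hard to approximate. We prove the same dichotomy for
permanents of complex matrices with bounded absolute row and column sums. The proof uses neither
positivity nor a tree recursion. A martingale on the complex activities shows that influences are
essentially dominated by one explicit matrix, and from this matrix we construct a zero-free path.
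\end{abstract}

\section{Introduction}

Complex zeros of partition functions mark phase transitions in statistical physics \cite{YL}, and in
many counting problems they also mark the onset of computational hardness. It is natural to ask
whether absence of zeros is exactly the condition under which a partition function can be
approximated.

The algorithmic half of this picture is due to Barvinok \cite{Bar} and to Patel and Regts \cite{PR17}.
One expands the logarithm of the partition function at a trivial point and continues it analytically
to the target. This needs more than absence of zeros near the target: it needs a zero-free
\emph{path} leading there. Hardness results, in contrast, are derived from zeros at or near the
target. Thus there is a gap between the two halves. For the hard-core model, de Boer, Buys, Guerini,
Peters and Regts \cite{BBGPR} proposed to close it by proving that the zero-free set is connected.

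Li and Xie \cite{LX} found zero-free neighbourhoods of whole segments $[0,\lambda]$ for 2-spin systems
and set covers, by exhibiting complex regions that the tree recursion maps into themselves. For
unbounded degree they obtained quasi-polynomial time algorithms. They end by asking for the tight
condition behind their contraction regions. We study the algorithmic form of that question: which
zero-freeness condition is necessary and sufficient for efficient approximation?

In this paper we show that, when each vertex has its own activity, the segment $[0,\lambda]$ can be
replaced by its two endpoints. We also show that this weaker condition is necessary for any algorithm
that tolerates small perturbations of the weights, unless \#P-hard problems are easy.

The approach has three steps. First, we delete vertices at random and compensate by small complex
shifts of the surviving activities, so that all complex marginals are martingales. This transports a
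locality property from sparse random subsystems up to the full system. Second, locality lets us split
the vertices into a bounded number of classes, each of which barely interacts with itself. We switch
the classes on one after another, each vertex along its own circular arc, and a convexity property of
M\"obius maps shows that no zero is met. Third, we estimate the Taylor coefficients along this path by
sampling labelled trees, which removes the degree from the exponent of the running time.

We treat two classes of problems, spin systems (Section~\ref{sec:spin}) and permanents
(Section~\ref{sec:per}). Both follow from one theorem about polynomials, Theorem~\ref{thm:poly}.

\section{Our Results}

For spin systems with any fixed number of spins, complex weights, arbitrary degrees and bounded total
interaction at each vertex:
\begin{itemize}
\item[1.] Zero-freeness near the target and its pinnings implies an FPRAS
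(Theorem~\ref{thm:spin}). The hypothesis concerns only the given instance, and only its vertex weights
are varied.
\item[2.] For 2-spin systems it suffices that there are no zeros when each activity lies in one of two
small discs, around $0$ and around $\lambda$ (Corollary~\ref{cor:2spin}).
\item[3.] The hypothesis forces a zero-free path of bounded length and uniform width in the space of
vertex weights (Lemma~\ref{lem:path}).
\item[4.] If the hypothesis fails for a family closed under pinning and disjoint unions, then
arbitrarily small perturbations of the family are \#P-hard (Theorem~\ref{thm:dich}).
\end{itemize}
For permanents of complex matrices with bounded absolute row and column sums:
\begin{itemize}
\item[1.] If all principal subpermanents stay nonzero under small perturbations, there is an FPRAS.
\item[2.] For families closed under principal submatrices and direct sums, failure of this condition
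implies \#P-hardness of arbitrarily small perturbations (Theorem~\ref{thm:per}).
\end{itemize}

\section{Related Work}

Zero-free regions have been obtained from Asano contractions \cite{Asano} and from complex versions
\cite{PR19,SS,LX} of Weitz's tree recursion \cite{Weitz}. Their algorithmic use in \cite{Bar,PR17}
requires a region containing a trivial point. Yin and Zhang \cite{YZ} recently gave deterministic
polynomial-time algorithms on graphs of unbounded degree for the hard-core model, the Ising model and
colourings. They too extrapolate along a known zero-free strip.

For the hard-core model, Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} \cite{BGGS} proved
\#P-hardness at complex activities. In \cite{BBGPR} it is shown that every zero on graphs of maximum
degree $\Delta\ge3$ is a limit of \#P-hard activities, and it is conjectured that the complement of the
closure of the zeros is connected. Our results concern vertex-dependent activities and do not settle
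this univariate conjecture.

For nonnegative weights, zero-freeness is closely related to decay of correlations. This goes back to
complete analyticity on lattices \cite{DS}. Regts \cite{Regts} derived strong spatial mixing from a
zero-free region joined to a trivial point. Chen, Liu and Vigoda \cite{CLV} bounded total influences
using multivariate zero-freeness, and Lemma~\ref{lem:basic} follows their idea. Coupling independence
gives deterministic counting \cite{CFGZZ} and, for Potts and related models, zero-freeness
\cite{ShaoShi}. These works rely on a Gibbs distribution, which complex weights do not provide.

Several of our tools have known relatives. The martingale is a complex analogue of field dynamics
\cite{CFYZ} and of localization schemes \cite{CE}. Lemma~\ref{lem:shatter} is a shattering argument in
the spirit of Beck \cite{Beck}. The partition into classes uses local switching as in \cite{Lovasz}.
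Sampling connected subgraphs instead of listing them appears in \cite{BCP}. Recovering an exact count
by binary search on a sign is the method of \cite{GJ}.

\section{Preliminary}

We write $\D(c,r)$ for the closed disc with centre $c$ and radius $r$, and
$\gD_r=\D(0,r)\cup\D(1,r)$. The indicator vector of $S$ is $\one_S$, and $y^{v\leftarrow c}$ is $y$
with its $v$-th coordinate replaced by $c$. Distances between vectors are in the maximum norm, and
products of vectors are coordinatewise. A polynomial is \emph{multi-affine} if it has degree at most
one in each variable.

Inputs have rational real and imaginary parts, and $n$ is the number of vertices. We say that $\hat Z$
approximates $Z$ \emph{within relative error $\xi$} if $|\hat Z-Z|\le\xi|Z|$. An FPRAS does so with
probability at least $3/4$, in time polynomial in the input length and $1/\xi$.

We use three known results.

\begin{lemma}[Barvinok {\cite[Section 2.2]{Bar}}]\label{lem:bar}
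(a) Let $g$ be a polynomial of degree $d$ with $g(0)=1$ and no zero in $\D(0,1+\kappa)$. Then the sum
of the Taylor coefficients of $\ln g$ of order at most $k$ differs from $\ln g(1)$ by at most
$d\kappa^{-1}(1+\kappa)^{-k}$.
(b) For every neighbourhood of $[0,1]$ in $\C$ there are $\kappa>0$ and a polynomial that fixes $0$ and
$1$ and maps $\D(0,1+\kappa)$ into this neighbourhood.
\end{lemma}

\begin{lemma}[Asano contraction {\cite{Asano}, \cite[Section 2.5]{Bar}}]\label{lem:asano}
If the multi-affine polynomials $\sum_T f_Tx^T$ and $\sum_T g_Tx^T$ have no zeros in the closed
polydiscs of radius $r$ and $1/r$ respectively, then $\sum_Tf_Tg_T\ne0$.
\end{lemma}

\begin{lemma}[Koteck\'y and Preiss \cite{KP}]\label{lem:kp}
Give each nonempty connected edge set $F$ of a finite graph a complex weight $w(F)$. Suppose that
$\sum_{F:\,v\in V(F)}|w(F)|e^{|V(F)|}\le1$ for every vertex $v$. Then the sum of $\prod_iw(F_i)$ over
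all families of vertex-disjoint connected edge sets is nonzero.
\end{lemma}

\subsection{Spin Systems}\label{sec:spin}

A \emph{spin system} has a vertex set $V$, spins $0,1,\dots,q$ with $q\ge1$, a vector
$b_v\in\C^{q+1}$ for each vertex, and a complex matrix $A_{vw}$ for each pair of vertices. Spin $0$
does not interact: $A_{vw}(a,a')=1$ if $a=0$ or $a'=0$. Non-adjacent pairs have $A_{vw}\equiv1$. The
partition function is
\[
Z=\sum_{\sigma\in\{0,\dots,q\}^V}\ \prod_{v}b_v(\sigma_v)\prod_{\{v,w\}}A_{vw}(\sigma_v,\sigma_w).
\]
To \emph{pin} $v$ is to replace $b_v$ by $\ez=(1,0,\dots,0)$. An arbitrary system on spins $1,\dots,q$
is included by taking $b_v(0)=0$, and pinning then deletes the vertex.

Let $\|\cdot\|$ be the largest modulus of an entry. For $D\ge1$, the system is \emph{$D$-bounded} if
$\|b_v\|\le D$ and $\sum_w\|A_{vw}-1\|\le D$ for all $v$. This allows graphs of bounded degree with
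bounded weights, graphs of any degree $\Delta$ with interactions of size $O(1/\Delta)$, summable
long-range interactions, and mixtures of these.

\begin{definition}
A spin system is \emph{$\eps$-stable} if $Z\ne0$ whenever each $b_v$ is replaced by a vector within
$\eps$ of $b_v$ or within $\eps$ of $\ez$.

An \emph{$\eps$-perturbation} changes each $b_v$ by at most $\eps$ and multiplies each $A_{vw}$
entrywise by $1+f_{vw}$. Here $f_{vw}$ vanishes when a spin is $0$, and $\sum_w\|f_{vw}\|\le\eps$ for
all $v$. Non-adjacent pairs may be perturbed too.
\end{definition}

\subsection{Permanents}\label{sec:per}

For a complex square matrix $A$, let $\|A\|_*$ be the largest sum of moduli in a row or a column. For
an index set $S$, let $A_S$ agree with $A$ on $S\times S$ and with the identity matrix elsewhere.

\begin{definition}
A matrix $A$ is \emph{$\eps$-stable} if $\per(A_S+B)\ne0$ for all $S$ and all $B$ with
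$\|B\|_*\le\eps$. An \emph{$\eps$-perturbation} of $A$ is a matrix $A+B$ with $\|B\|_*\le\eps$.
\end{definition}

\section{Spin Systems with Unbounded Degree}

\begin{thm}\label{thm:spin}
Fix $q$, $D$ and $\eps>0$. There is an FPRAS for the partition function of $D$-bounded $\eps$-stable
spin systems. There is also a deterministic algorithm with relative error $\xi$ that runs in time
$n^{O(\log(n/\xi))}$ times a polynomial in the input length.
\end{thm}

Consider a 2-spin system on a graph $G$, with edge matrices
$\left[\begin{smallmatrix}\beta_e&1\\1&\gamma_e\end{smallmatrix}\right]$ and vertex weights
$(1,\lambda_v)$. Up to the factor $\prod_e\beta_e$, it is the system with $q=1$,
$b_v=(1,\lambda_v/\prod_{e\ni v}\beta_e)$ and $A_e(1,1)=\beta_e\gamma_e$. Under the bounds below,
$|\prod_{e\ni v}\beta_e|$ lies between two positive constants, so we obtain the following.

\begin{corollary}\label{cor:2spin}
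Fix $D$ and $\delta>0$. Consider complex 2-spin systems with $|\lambda|\le D$, $|\beta_e|\ge1/D$ and
$\sum_{e\ni v}(|\beta_e-1|+|\gamma_e-1|)\le D$ for all $v$. There is an FPRAS for
$Z_G(\lambda,\dots,\lambda)$ on those instances for which $Z_G(\lambda_1,\dots,\lambda_n)\ne0$ whenever
every $\lambda_v\in\D(0,\delta)\cup\D(\lambda,\delta)$.
\end{corollary}

\begin{remark}
The two discs need not lie in a connected zero-free set. If $G$ is a matching, $|\beta_e|=1$ and
$\gamma_e=1/\beta_e$, then an edge $uv$ contributes
$\beta_e(1+\lambda_u/\beta_e)(1+\lambda_v/\beta_e)$. The hypothesis holds at $\lambda=2$, while the
zeros of this family fill the unit circle.
\end{remark}

\begin{thm}\label{thm:dich}
Fix $q$, and let $\gF$ be a family of $D$-bounded spin systems closed under pinning and disjoint
unions.
\begin{enumerate}
\item If for some $\eps>0$ all members of $\gF$ are $\eps$-stable, then for some $\eps'>0$ there is an
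FPRAS on the $\eps'$-perturbations of members of $\gF$.
\item Otherwise, for every $\eps>0$, approximating $Z$ within relative error $1/2$ on the
$\eps$-perturbations of members of $\gF$ is \#P-hard under polynomial-time Turing reductions.
\end{enumerate}
\end{thm}

The second part is proved in Appendix~\ref{app:hard}. The rest of this section proves the algorithmic
statements, with the proofs of the lemmas deferred to the appendices.

\subsection{Local Polynomials}

Let $J$ be a symmetric nonnegative matrix on $V$ with zero diagonal and row sums at most $1$. Its
\emph{edges} are the pairs $e=vw$ with $J_e>0$. For $S\subseteq V$ put
\[
B(S,r)=\{y\in\C^V:\ |y_v-1|\le r\text{ for }v\in S,\ y_v=0\text{ for }v\notin S\}.
\]

\begin{definition}
Let $P(y,t)$ be a polynomial with a variable $y_v$ for each vertex and a variable $t_e$ for each edge.
It is \emph{local} if:
\begin{itemize}
\item[(L1)] $P$ is multi-affine in $y$, $P(0,t)=1$, and $P$ does not depend on $t_{vw}$ when $y_v=0$;
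\item[(L2)] $P(y,t)=P(y\one_U,t)\,P(y\one_{V\setminus U},t)$ if $t_e=0$ on all edges leaving $U$.
\end{itemize}
It is \emph{$\eps$-stable} if $P(y,t)\ne0$ in each of the following cases:
\begin{itemize}
\item[(Z1)] $y\in\gD_\eps^V$ and $t=\one$;
\item[(Z2)] $y\in B(S,\eps)$ for some $S$, $t_e=1$ whenever $J_e>\eps$, and
$\sum_{w\in S}J_{vw}|t_{vw}-1|\le\eps$ for all $v\in S$;
\item[(Z3)] $\|y\|\le\eps$ and $\sum_wJ_{vw}|t_{vw}|\le2000$ for all $v$.
\end{itemize}
\end{definition}

\begin{thm}\label{thm:poly}
Fix $\eps>0$. Suppose that we are given a rational $J$, and that $P$ is local and $\eps$-stable.
Suppose also that $P(\one_U,\one_F)$ can be computed, for every vertex set $U$ and edge set $F$, in time
$2^{O(|U|)}$ times a polynomial in the input length. Then $P(\one,\one)$ has an FPRAS, and a
deterministic approximation algorithm with the running time of Theorem~\ref{thm:spin}.
\end{thm}

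For a $D$-bounded spin system, choose rational $J_e$ between $\|A_e-1\|/(2D)$ and $\|A_e-1\|/D$. Let
$P(y,t)$ be the partition function with vertex weights $(1-y_v)\ez+y_vb_v$ and matrices
$1+t_e(A_e-1)$. It is local, and $P(\one,\one)=Z$.

\begin{lemma}\label{lem:reduce}
There is $\eps'=\eps'(q,D,\eps)>0$ with the following property. If a $D$-bounded spin system is
$\eps$-stable, then its polynomial $P$ and all its $\eps'$-perturbations are $\eps'$-stable.
\end{lemma}

Hence Theorem~\ref{thm:poly} implies Theorem~\ref{thm:spin} and the first part of
Theorem~\ref{thm:dich}. From now on $P$ is local and $\eps$-stable with $\eps\le1/4$. We put $M=8/\eps$
and omit $t$ when $t=\one$. With $\partial_v=\partial/\partial y_v$, define
\[
m_v=\frac{\partial_vP}{P},\qquad \mu_v=y_vm_v,\qquad \Psi_{uw}=\partial_um_w=\Psi_{wu},\qquad
\rho_v(y)=\frac{P(y^{v\leftarrow1})}{P(y^{v\leftarrow0})}.
\]
The number $\mu_v$ is the complex marginal of $v$. For $y\in B(S,\eps)$, the \emph{influence vector}
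$\Phi_u$ has entries $\Phi_{uw}=\partial_u\mu_w$ if $u\in S$, and is zero if $u\notin S$. It is
supported on $S$.

\begin{lemma}\label{lem:basic}
Let $y,y'\in\gD_{\eps/2}^V$ differ only at $v$.
\begin{enumerate}
\item $1/M\le|P(y')/P(y)|\le M$ and $4/M\le|\rho_v(y)|\le M/4$.
\item $\sum_w|\Psi_{uw}(y)|\le M^2/4$. Also $\|\Phi_u\|_1\le M^2$ on $B(S,\eps/2)$, for every $t$
allowed in (Z2).
\item If $f=N/P$ with $N$ multi-affine, and $h=y'_v-y_v$, then
$f(y')-f(y)=\partial_vf(y)\,h/(1+hm_v(y))$. In particular $|f(y')-f(y)|\le2M|\partial_vf(y)|$.
\end{enumerate}
\end{lemma}

\subsection{Absence of Zeros Implies Locality of Influences}

Graph distance is of no use on a dense graph. We replace balls by the rows $K^R_u$ of the powers of
$K=2(I+J)$. The matrix $K^R$ is symmetric, its row sums are at most $4^R$, and $K^{R+1}\ge2K^R$
entrywise. For a vector $g$ and a nonnegative vector $k$, define the \emph{excess}
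\[
\ex(g;k)=\sum_w\big(|g_w|-k_w\big)_+ .
\]
It is nonincreasing in $k$. It is also positively homogeneous and subadditive in the pair $(g,k)$.

Let $S_p$ keep each element of $S$ independently with probability $p$. Put
\[
e_R(u,S)=\sup_{y\in B(S,\eps/4)}\ex\big(\Phi_u(y);K_u^R\big),\qquad
\tau_p(R)=\sup\ \E\,e_R(u,S_p).
\]
The last supremum is over all $V$, $J$, $S$, $u$ and all local $\eps$-stable $P$. Thus $\tau_p(R)$
depends only on $p$, $R$ and $\eps$, and it is nonincreasing in $R$. We want to show that
$\tau_1(R)\to0$.

We begin at low density. There the system falls apart once a set of edges that is light at
\emph{every} vertex has been cut.

\begin{lemma}\label{lem:shatter}
There is $p_0=p_0(\eps)>0$ such that for $p\le p_0$ and $X=S_p$, the edges inside $X$ can be divided
into \emph{kept} and \emph{cut} edges with the following properties.
\begin{enumerate}
\item At every vertex, the cut edges have total weight $\sum J_e\le\eps/8$.
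\item For every $\eta>0$ there is $R_0=R_0(\eps,\eta)$ such that for every $v$, with probability at
least $1-\eta$, all vertices $w$ connected to $v$ by kept edges satisfy $K^{R_0}_{vw}\ge1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:base}
If $p\le p_0$, then $\tau_p(R)\to0$ as $R\to\infty$.
\end{lemma}

The key step raises the density by a fixed factor. We delete a vertex with a small probability
$\delta$, and otherwise shift its activity by a complex amount of order $\delta$. By
Lemma~\ref{lem:basic}(3), a single shift preserves the expectations of all marginals at once.

\begin{lemma}\label{lem:step}
Let $\delta=1/(12M^4)$ and $p\le1$. If $\tau_{(1-\delta)p}(R)\to0$, then $\tau_p(R)\to0$.
\end{lemma}

Since $(1-\delta)^i\le p_0$ for some $i$, finitely many applications give the following.

\begin{corollary}\label{cor:local}
For every $\eta>0$ there is $R=R(\eps,\eta)$ such that $\ex(\Phi_u(y);K_u^R)\le\eta$ for all $u$, all
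$S$ and all $y\in B(S,\eps/4)$.
\end{corollary}

\subsection{Locality Implies a Zero-Free Path}

Given \emph{normalizers} $\hat\rho_u\in\C$ with $1/M\le|\hat\rho_u|\le M$, define
\begin{equation}\label{eq:Q}
Q(s)=\sum_{U\subseteq V}P(\one_U)\prod_{u\in U}\frac{s_u}{\hat\rho_u}\prod_{u\notin U}(1-s_u)
=P(y(s))\prod_u\Big(1-s_u+\frac{s_u}{\hat\rho_u}\Big),
\end{equation}
where $y_u(s)=s_u/(s_u+\hat\rho_u(1-s_u))$. The polynomial $Q$ is multi-affine, with $Q(0)=1$ and
$Q(\one)=P(\one)/\prod_u\hat\rho_u$. Its ratios are
\[
\rho^Q_u(s)=Q(s^{u\leftarrow1})/Q(s^{u\leftarrow0})=\rho_u(y(s))/\hat\rho_u.
\]
For a spin system, $Q$ is the partition function with vertex weights $(1-s_u)\ez+s_ub_u/\hat\rho_u$.
The next lemma says that a multi-affine polynomial whose ratios are close to $1$ has no zeros between
$0$ and $1$.

\begin{lemma}\label{lem:convex}
Let $r\le1/10$ and $\Omega=\{0\}\cup\D(1,r)$. Let $Q$ be any multi-affine polynomial in $(s_u)_{u\in U}$
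such that $Q\ne0$ and $|\rho^Q_u-1|\le r^2/16$ on $\Omega^U$, for all $u$. Then $Q\ne0$ on
$\D(\theta,r^2/4)^U$ for every $\theta\in[r/2,1]$.
\end{lemma}

For a partition $V=V_1\cup\dots\cup V_H$, put $x^j=\one_{V_1\cup\dots\cup V_{j-1}}$, and let $\Sigma_j$
be the segment from $x^j$ to $x^{j+1}$. These segments form a staircase from $0$ to $\one$.

\begin{lemma}\label{lem:path}
There are $H$ and $\delta_0\in(0,1/M)$, depending only on $\eps$, and a partition into $H$ classes,
computable from $J$ in polynomial time, with the following property for each $j$. If
$|\hat\rho_u-\rho_u(x^j)|\le\delta_0$ for all $u\in V_j$, then $Q$ has no zero within distance
$\delta_0$ of $\Sigma_j$.
\end{lemma}

\subsection{The Algorithm}

\begin{lemma}\label{lem:sample}
Let $s(z)$ be a vector of rational polynomials with $s(0)=0$, whose degrees and coefficients are bounded
by a constant. The sum of the Taylor coefficients of $\ln Q(s(z))$ of order at most $k$ can be estimated
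within additive error $\xi$, with probability $1-\xi$, in time polynomial in the input length, $2^k$
and $1/\xi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Compute the partition of Lemma~\ref{lem:path} and set all normalizers to $1$. We correct them class by
class. For $u\in V_1$ we compute $\rho_u(0)$ directly.

Suppose that $2\le j\le H+1$ and that the normalizers on $V_1,\dots,V_{j-1}$ are accurate to within
$\delta_0$. The staircase $\Sigma_1\cup\dots\cup\Sigma_{j-1}$ is a fixed curve in $[0,1]^H$, with one
coordinate for each class. Approximate it by a polynomial curve with the same endpoints, and compose
with the polynomial of Lemma~\ref{lem:bar}(b). This gives $\kappa\in(0,1)$ and a polynomial curve $s(z)$
with $s(0)=0$ and $s(1)=x^j$, which stays within $\delta_0/2$ of the staircase for $|z|\le1+\kappa$. Its
coefficients can be taken rational, and they depend only on $\eps$ and $j$.

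By Lemma~\ref{lem:path}, $Q(s(z))$ has no zero in $\D(0,1+\kappa)$. Its degree is $O(n)$. So
Lemmas~\ref{lem:bar}(a) and~\ref{lem:sample}, with $k=O(\log(n/\xi))$, approximate $Q(x^j)$ within
relative error $\xi$ in polynomial time.

For $u\in V_j$ the same applies to the curve $s(z)+\frac{\delta_0}4z\one_{\{u\}}$. Since $\hat\rho_u$ is
still $1$,
\[
Q\big(x^j+\tfrac{\delta_0}4\one_{\{u\}}\big)/Q(x^j)=1+\tfrac{\delta_0}4\big(\rho_u(x^j)-1\big).
\]
We thus obtain $\rho_u(x^j)$ to within $\delta_0$ for all $u\in V_j$, rounded to a bounded number of
bits. These values become the normalizers on $V_j$. Their moduli lie in $[1/M,M]$ by
Lemma~\ref{lem:basic}(1).

At $j=H+1$ we obtain $Q(\one)$, and hence $P(\one)$. There are $O(n)$ estimates in all, and we run each
with failure probability a small multiple of $1/n$.

For the deterministic algorithm, note that $s(0)=0$. Hence the coefficients of $Q(s(z))$ of order at
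most $k$ depend only on the values $P(\one_U)$ with $|U|\le k$. We enumerate these sets.
\end{proof}

\section{Permanents}

\begin{thm}\label{thm:per}
Fix $D$ and $\eps>0$. There is an FPRAS for the permanent of $\eps$-stable matrices with
$\|A\|_*\le D$, and a deterministic algorithm with the running time of Theorem~\ref{thm:spin}.

Let $\gF$ be a family of matrices with $\|A\|_*\le D$, closed under $A\mapsto A_S$ and under direct
sums. If for some $\eps>0$ all members are $\eps$-stable, then their $\eps/2$-perturbations have an
FPRAS. Otherwise, for every $\eps>0$, approximating the permanent of their $\eps$-perturbations within
relative error $1/2$ is \#P-hard.
\end{thm}

The proof, in Appendix~\ref{app:per}, applies Theorem~\ref{thm:poly} to
$P(y,t)=\per(I-Y+YA(t))$. Here $Y=\mathrm{diag}(y)$, and $A(t)$ is $A$ with the off-diagonal entries
$a_{vw}$ and $a_{wv}$ multiplied by $t_{vw}$.

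\section{Conclusion and Discussion}

For spin systems of bounded total interaction, and for permanents with bounded absolute row and column
sums, zero-freeness near an instance and its pinnings decides the complexity of approximation under
small perturbations. A zero-free path need not be assumed, because one can always be constructed.

The results have limits. The exponent of the running time does not depend on the degrees, but it grows
extremely fast as $\eps\to0$. The polynomial-time algorithm is randomized, and it would be interesting
to derandomize it with the compression method of \cite{YZ}. The bound on the total interaction excludes
fixed $\beta,\gamma$ on graphs of growing degree, a case treated for real parameters in \cite{LX}.

Two questions remain. Is condition (Z1) alone enough for quasi-polynomial time approximation of an
arbitrary multi-affine polynomial from its low-order coefficients? And can the perturbations be
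removed, so that the dichotomy holds for a single activity shared by all vertices? For the hard-core
model, the latter would give the classification sought in \cite{BBGPR}.

\appendix

\section{Proof of Lemma \ref{lem:reduce}}

We first record a standard criterion. Suppose that a spin system satisfies $\sum_ab_v(a)=1$,
$\sum_{a\ge1}|b_v(a)|\le B$ and $\sum_w\|A_{vw}-1\|\le W$ for all $v$. Expanding $\prod_e(1+(A_e-1))$
writes $Z$ in the form of Lemma~\ref{lem:kp}, with $|w(F)|\le B^{|V(F)|}\prod_{e\in F}\|A_e-1\|$.

A connected edge set with $m$ vertices that contains $v$ consists of a spanning tree and some further
edges. The trees have total weight at most $(4W)^{m-1}$, since there are at most $4^{m-1}$ plane
shapes. The further edges contribute a factor at most $e^{Wm}$. So $Z\ne0$ if
\begin{equation}\label{eq:kp}
\sum_{m\ge2}(Be^{1+W})^m(4W)^{m-1}\le1 .
\end{equation}
This holds for fixed $B$ and small $W$, and also for fixed $W$ and small $B$.

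Now take a $D$-bounded $\eps$-stable system, with $\eps\le1$. Replace each $b_v$ by a vector within
$\eps/2$ of $b_v$ or of $\ez$, and let $\omega(\sigma)$ be the resulting weight of $\sigma$. We claim
that
\begin{equation}\label{eq:edge}
\sum_\sigma\omega(\sigma)\prod_{\{v,w\}}\big(1+f_{vw}(\sigma_v,\sigma_w)\big)\ne0
\end{equation}
if $\max_v\sum_w\|f_{vw}\|$ is small enough in terms of $q$, $D$ and $\eps$.

Use variables $x_{v,a}$ for $a\ge1$, and put $r=\eps/(2D+2)$. By stability, the polynomial
\[
\sum_\sigma\omega(\sigma)\prod_{v:\,\sigma_v\ne0}(1+x_{v,\sigma_v})
\]
has no zero in the polydisc of radius $r$. Let $g(x)$ be the partition function with vertex weights
$(1-\sum_ax_{v,a},x_{v,1},\dots,x_{v,q})$ and matrices $1+f_{vw}$. By \eqref{eq:kp} with $B=q/r$, it has
no zero in the polydisc of radius $1/r$. At the indicator vector of $\sigma$, the value of $g$ is
$\prod(1+f_{vw}(\sigma_v,\sigma_w))$. So the pairing of the two polynomials in Lemma~\ref{lem:asano} is
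the left side of \eqref{eq:edge}. This proves the claim, and with it the stability of small
perturbations.

It remains to check $P$, for small $\eps'$. Condition (Z1) is immediate. For (Z2), only edges inside $S$
matter. If $J_e\le\eps'\le1/(4D)$, all entries of $A_e$ have modulus at least $1/2$. Hence
$1+t_e(A_e-1)=A_e(1+f_e)$ entrywise with $\|f_e\|\le4DJ_e|t_e-1|$, and \eqref{eq:edge} applies. For (Z3),
normalize the vertex weights to have sum $1$, and use \eqref{eq:kp} with $W=4000D$ and $B=O(\eps')$.
\qed

\section{Proof of Lemma \ref{lem:basic}}

As a function of $y_v$, the polynomial $P$ is a nonzero constant or has a single root
$\zeta\notin\gD_\eps$. In the second case $m_v=1/(y_v-\zeta)$ and $\rho_v=(\zeta-1)/\zeta$. So
$|m_v|\le4/\eps$ on $\gD_{3\eps/4}^V$, and $|\rho_v|^{\pm1}\le1+1/\eps\le M/4$. Since $|h|\le3/2$, the
ratio $P(y')/P(y)=1+hm_v(y)$ has modulus at most $M$. Exchanging $y$ and $y'$ completes part 1.

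For unimodular numbers $c_w$, the function $z\mapsto m_u(y+zc)$ is bounded by $4/\eps$ on
$|z|\le\eps/4$. Cauchy's estimate gives $\sum_w|\Psi_{uw}|\le16/\eps^2=M^2/4$. The same argument,
restricted to the coordinates in $S$, works for every $t$ allowed in (Z2). For $u\in S$ we have
$\Phi_{uw}=y_w\Psi_{uw}+\one[u=w]m_u$, and part 2 follows.

Part 3 is the identity
\[
\frac{N+h\partial_vN}{P+h\partial_vP}-\frac NP=\frac{h\,\partial_v(N/P)}{1+hm_v}
\]
together with part 1. \qed

\section{Proof of Lemma \ref{lem:shatter}}

An edge has \emph{scale} $j\ge0$ if $2^{-j-1}<J_e\le2^{-j}$. Let $N_j(v)$ be the set of neighbours of
$v$ at scale $j$. Then $\sum_j2^{-j}|N_j(v)|\le2$, and $v$ has fewer than $2^{j+1}$ neighbours at scales
at most $j$.

Put $c=\eps/48$. Call the pair $(v,j)$ \emph{heavy} if its \emph{witness} $X\cap N_j(v)$ has more than
$c(|N_j(v)|+2^{j/2})$ elements. Keep an edge $vw\subseteq X$ of scale $j$ if $(v,j)$ or $(w,j)$ is heavy,
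and cut it otherwise. The cut weight at $v$ is at most
$\sum_j2^{-j}c(|N_j(v)|+2^{j/2})\le6c$. This proves part 1.

Scan the heavy pairs in order of decreasing scale. \emph{Select} a pair if its witness is disjoint from
all witnesses selected before. The witness of every heavy pair then meets the witness of a selected pair
of at least the same scale. So each kept edge has a \emph{representative}: a selected pair $(v^*,j^*)$
from which both ends of the edge are reached in at most $3$ steps of scale at most $j^*$.

Fix $v_0=v$ and $j_0=0$. A \emph{chain} of length $l$ is a sequence of distinct selected pairs
$(v_1,j_1),\dots,(v_l,j_l)$ in which each $v_i$ is within $6$ steps of scale at most
$\max(j_{i-1},j_i)$ from $v_{i-1}$. Given a path of kept edges from $v$ to $w\ne v$, list the
representatives of its edges and erase loops. This gives a chain whose last pair represents an edge at
$w$.

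For given scales, there are at most $\prod_i2^{6(\max(j_{i-1},j_i)+1)}\le\prod_i64\cdot2^{12j_i}$ choices
of $v_1,\dots,v_l$. Assume $p_0^c\le1/2$. Selected pairs have disjoint witnesses. By a union bound over
the witnesses, given distinct pairs are all selected with probability at most
\[
\prod_i2^{|N_{j_i}(v_i)|}\,p_0^{\,c(|N_{j_i}(v_i)|+2^{j_i/2})}\le\prod_ip_0^{\,c2^{j_i/2}}.
\]
Let $a_j=64\cdot2^{12j}p_0^{\,c2^{j/2}}$, and choose $p_0$ so small that $\sum_ja_j\le1/2$. The expected
number of chains of length $L$ is at most $2^{-L}$. The expected number of chains whose last scale
exceeds $L$ is at most $2\sum_{j>L}a_j$.

Choose $L$ so that these two bounds add up to at most $\eta$. An initial part of a chain is a chain. So
with probability at least $1-\eta$, all chains have length less than $L$ and scales at most $L$. Then
every $w$ connected to $v$ by kept edges is within $6L$ steps of scale at most $L$ from $v$. Hence
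$K^{6L}_{vw}\ge2^{-6L^2}$, and $R_0=6L(L+1)$ works. \qed

\section{Proof of Lemma \ref{lem:base}}

Let $X=S_p$ and $y\in B(X,\eps/4)$. Let $s$ assign a number in $[0,1]$ to every cut edge. Define $t(zs)$
by $t_e=zs_e$ on the cut edges and $t_e=1$ on all others. For $|z|\le2$ and $v\in X$ we have
$\sum_{w\in X}J_{vw}|t_{vw}-1|\le3\eps/8$.

Consider lists $\alpha=(u;e_1,\dots,e_m)$ of one vertex and $m$ edges with $J_{e_i}\le\eps$. Let
$V(\alpha)$ be the set of vertices involved, and put $k_\alpha^R=\sum_{v\in V(\alpha)}K_v^R$. Define the
vector
\[
G_\alpha(zs)=\Big(\prod_{i=1}^m\frac1{J_{e_i}}\frac{\partial}{\partial t_{e_i}}\Big)\Phi_u\,(y,t(zs))
\]
if $V(\alpha)\subseteq X$, and $G_\alpha=0$ otherwise. We may move $t_{e_i}$ by $\eps/(2mJ_{e_i})$ for
each $i$ without leaving (Z2). By Lemma~\ref{lem:basic}(2) and Cauchy's estimate,
$\|G_\alpha(zs)\|_1\le C_m$ for $|z|\le2$, where $C_m=M^2(2m/\eps)^m$ and $C_0=M^2$. So the Taylor
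coefficients in $z$ satisfy
\begin{equation}\label{eq:coef}
\big\|[z^l]G_\alpha(zs)\big\|_1\le C_m2^{-l}.
\end{equation}

Let $b_{l,m}(R)$ be the supremum, over all instances and all lists with $m$ edges, of
\[
\E\sup_{y,s}\ \ex\big([z^l]G_\alpha(zs);k_\alpha^R\big).
\]
We show by induction on $l$ that $b_{l,m}(R)\to0$ for every $m$, starting from $b_{-1,m}=0$.

Suppose that $V(\alpha)\subseteq X$, and let $C$ be the set of vertices connected to $V(\alpha)$ by kept
edges. All edges between $C$ and $X\setminus C$ are cut; call this set of edges $\partial C$. Let
$s^\theta$ be $s$ with its entries on $\partial C$ multiplied by $\theta$. Write $\alpha+e$ for the list
with $e$ appended. Then
\begin{equation}\label{eq:peel}
G_\alpha(zs)=G_\alpha(zs^0)+z\int_0^1\sum_{e\in\partial C}s_eJ_e\,G_{\alpha+e}(zs^\theta)\,d\theta .
\end{equation}
By (L1) and (L2), $P$ factorizes over $C$ and $X\setminus C$ at $t(zs^0)$. It still does when the
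$t_{e_i}$ are varied, since these edges lie inside $C$. Hence $G_\alpha(zs^0)$ is supported on $C$.

Fix $\eta>0$ and take $R_0$ from Lemma~\ref{lem:shatter}. The set $N=\{w:k_\alpha^{R_0}(w)\ge1\}$ is not
random, and it has at most $L=(2m+1)4^{R_0}$ elements. With probability at least $1-(2m+1)\eta$ it
contains $C$. On this event the Taylor coefficients of $G_\alpha(zs^0)$ are bounded entrywise by
$C_mk_\alpha^{R_0}$, and every edge of $\partial C$ meets $N$. Moreover, for every $R'$,
\[
\sum_{e\cap N\ne\emptyset}J_e\le L,\qquad
\sum_{e\cap N\ne\emptyset}J_ek^{R'}_{\alpha+e}\le Lk_\alpha^{R'}+\sum_{v\in N}K_v^{R'+1}
\le Lk_\alpha^{R'}+k_\alpha^{R_0+R'+1}.
\]
If $R$ is large in terms of $\eps$, $m$, $R_0$ and $R'$, then
$k_\alpha^R\ge C_mk_\alpha^{R_0}+Lk_\alpha^{R'}+k_\alpha^{R_0+R'+1}$. On the event $C\subseteq N$, take the
coefficient of $z^l$ in \eqref{eq:peel} and use subadditivity of the excess. On the complement, use
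\eqref{eq:coef}. This gives
\[
b_{l,m}(R)\le(2m+1)C_m\eta+L\,b_{l-1,m+1}(R').
\]
Let $R\to\infty$, then $R'\to\infty$, then $\eta\to0$. This completes the induction.

Finally, for $s=\one$ and $\alpha=(u)$ we have $\Phi_u(y)=\sum_l[z^l]G_\alpha(zs)$. Since
$K^{R+l_0}\ge l_0K^R$, the bound \eqref{eq:coef} gives
\[
\tau_p(R+l_0)\le\sum_{l<l_0}b_{l,0}(R)+2M^22^{-l_0}.
\]
Let $R\to\infty$ and then $l_0\to\infty$. \qed

\section{Proof of Lemma \ref{lem:step}}

\textbf{(1) One deletion.} Let $y\in B(S,\eps/2)$ and $v\in S$. By Lemma~\ref{lem:basic}(1),
$|1-\mu_v|=|P(y^{v\leftarrow0})/P(y)|\ge1/M$. So $|1-\delta-\mu_v|\ge1/(2M)$. Define
\[
h=h(y_v,\mu_v)=\frac{\delta y_v}{1-\delta-\mu_v}.
\]
As a function of its two arguments, $h$ satisfies
\begin{equation}\label{eq:h}
|h|\le3M\delta\le\frac\eps8,\qquad\Big|\frac{\partial h}{\partial y_v}\Big|\le1,\qquad
\Big|\frac{\partial h}{\partial\mu_v}\Big|\le6M^2\delta=\frac1{2M^2}.
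\end{equation}
A direct calculation gives $(1-\delta)h/(1+hm_v)=\delta y_v/(1-\mu_v)$. By Lemma~\ref{lem:basic}(3),
every $f=N/P$ with $N$ multi-affine therefore satisfies
\begin{equation}\label{eq:mart}
f(y)=\delta f(y^{v\leftarrow0})+(1-\delta)f(y^{v\leftarrow y_v+h}).
\end{equation}
In particular this holds for every marginal $\mu_w=y_w\partial_wP/P$.

\medskip\noindent
\textbf{(2) One sweep.} Fix $u\in S$ and $Y_0=y\in B(S,\eps/8)$. Visit the vertices of $S$ once each, in
a fixed order. At step $i$, set the current coordinate to $0$ with probability $\delta$. Otherwise add
$h$ to it, evaluated at the current point $Y_{i-1}$. Let $S'$ be the set of survivors and $Y$ the final
point. The law of $S'$ does not depend on $y$, and $Y\in B(S',\eps/4)$ by \eqref{eq:h}.

For fixed outcomes of the coins, $Y_i$ is holomorphic in $y$. Define the vectors
$a_i=\frac{\partial}{\partial y_u}[\mu(Y_i)]$ and $g=\partial Y/\partial y_u$, and let $a$ be the last of
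the $a_i$. Differentiating \eqref{eq:mart} shows that $(a_i)$ is a martingale. We have
\[
a_0=\Phi_u(y),\qquad a=\sum_vg(v)\,\Phi_v(Y).
\]
A coordinate $v\in S$ changes only at its own step $i$. Put $b(v)=|a_{i-1}(v)|$, and $b(v)=0$ for
$v\notin S$. By \eqref{eq:h} and the chain rule,
\begin{equation}\label{eq:g}
|g(v)|\le2\cdot\one[v=u]+\frac{b(v)}{2M^2}.
\end{equation}
By Jensen's inequality, for every $k\ge0$,
\begin{equation}\label{eq:jensen}
\E\,(b(v)-k)_+\le\E\,(|a(v)|-k)_+ .
\end{equation}
Taking $k=0$ gives $\E\|a\|_1\le M^2\,\E\|g\|_1\le2M^2+\frac12\E\|a\|_1$. So $\E\|a\|_1\le4M^2$.

\medskip\noindent
\textbf{(3) A recursion for the excess.} Let $\chi(R)=\E\ex(a;K_u^R)\le4M^2$. For $R\ge1$,
\eqref{eq:g} gives
\[
|g(v)|\le K_{uv}^{R+1}+\frac{(b(v)-K_{uv}^R)_+}{2M^2}.
\]
Insert this into $|a|\le\sum_v|g(v)|\,|\Phi_v(Y)|$. For the first term use
$\sum_vK_{uv}^{R+1}K_v^{R'}=K_u^{R+1+R'}$. For the second use $\|\Phi_v\|_1\le M^2$ and
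\eqref{eq:jensen}. We obtain
\[
\chi(R+1+R')\le\sum_vK_{uv}^{R+1}\,\E\,e_{R'}(v,S')+\frac12\chi(R).
\]
Now replace $S$ by $S_p$, so that $S'$ has the law of $S_{(1-\delta)p}$. Put $\chi=0$ when
$u\notin S_p$. Let $\theta(R)$ be the supremum over all instances of
$\E\sup_{y\in B(S_p,\eps/8)}\chi(R)$. It is nonincreasing and at most $4M^2$, and
\[
\theta(R+1+R')\le4^{R+1}\tau_{(1-\delta)p}(R')+\frac12\theta(R).
\]
Letting $R'\to\infty$ shows that the limit of $\theta$ is at most $\theta(R)/2$ for every $R$. Hence
$\theta(R)\to0$.

\medskip\noindent
\textbf{(4) Restoring the radius.} Let $e'_R(u,S)$ be defined like $e_R(u,S)$, with radius $\eps/8$.
Since $\Phi_u(y)=\E a$, Jensen's inequality gives $\E\,e'_R(u,S_p)\le\theta(R)$.

Take $y\in B(S,\eps/4)$ and let $U=\{w:|\Phi_{uw}(y)|>K_{uw}^{2R}\}$. Then
$\sum_{w\in U}K_{uw}^R\le2^{-R}M^2$. Choose unimodular $c_w$ with $c_w\Phi_{uw}(y)\ge0$, and put
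\[
F(z)=\sum_{w\in U}c_w\Phi_{uw}\big(\one_S+z(y-\one_S)\big).
\]
This function is bounded by $M^2$ for $|z|\le2$, and by $e'_R(u,S)+2^{-R}M^2$ for $|z|\le1/2$. Also
$\ex(\Phi_u(y);K_u^{2R})\le F(1)$. By Hadamard's three-circles theorem,
$e_{2R}(u,S)\le M(e'_R(u,S)+2^{-R}M^2)^{1/2}$. Averaging over $S_p$, we conclude that
\[
\tau_p(2R)\le M\big(\theta(R)+2^{-R}M^2\big)^{1/2}\longrightarrow0 .
\]
\qed

\section{Proof of Lemma \ref{lem:convex}}

Put $\eta=r^2/16$, and let $\Omega'$ be the union of $\Omega$ and the discs $\D(\theta,r^2/4)$ with
$\theta\in[r/2,1]$. We prove that $Q(s)\ne0$ and $|\rho_u^Q(s)-1|\le\eta$ for all $u$ and all
$s\in(\Omega')^U$. We use induction on the number of coordinates of $s$ outside $\Omega$. The case of no
such coordinate is the hypothesis.

Let $s_v\notin\Omega$, say $s_v\in\D(\theta,r^2/4)$. By induction,
\[
Q(s)=Q(s^{v\leftarrow0})\big(1+s_v(\rho_v^Q(s^{v\leftarrow0})-1)\big)\ne0 .
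\]
If $s_u\notin\Omega$, then $\rho_u^Q(s)=\rho_u^Q(s^{u\leftarrow0})$ is covered by induction. Otherwise
$u\ne v$, and we regard $\rho_u^Q$ as a function of the $v$-th coordinate $\zeta$. Its numerator is
affine in $\zeta$. Its denominator is a nonzero multiple of $1+c\zeta$, where
$c=\rho_v^Q(s^{u\leftarrow0,v\leftarrow0})-1$ satisfies $|c|\le\eta$. So $\rho_u^Q$ is an \emph{affine}
function of $w(\zeta)=\zeta/(1+c\zeta)$.

On $\Omega'$ we have $|w(\zeta)-\zeta|\le2\eta$. The convex hull of $\Omega$ contains
$\D(\theta,\theta r)\supseteq\D(\theta,r^2/2)$. Comparing support functions, the convex hull of
$w(\Omega)$ contains $\D(\theta,r^2/2-2\eta)$. This disc equals $\D(\theta,r^2/4+2\eta)$, so it contains
$w(s_v)$. Thus $\rho_u^Q(s)$ is a convex combination of values $\rho_u^Q(s^{v\leftarrow\zeta})$ with
$\zeta\in\Omega$. These lie in $\D(1,\eta)$ by induction. \qed

\section{Proof of Lemma \ref{lem:path}}

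Put $r=M^{-2}$. Choose rational $\eta>0$ and $0<\delta_0\le r^2/4$ such that
$M(M^5\sqrt\eta+M^3\delta_0+\delta_0)\le r^2/16$. Take $R=R(\eps,\eta)$ from Corollary~\ref{cor:local},
and let $H=\lceil2\cdot4^R/\eta\rceil$.

\medskip\noindent
\textbf{(1) The partition.} Give the pair $uw$ the weight $K^R_{uw}$, and start from any partition into
$H$ classes. Suppose that some $u$ has weight more than $\eta$ to the other members of its class. Move it
to a class to which it has weight at most $\eta/2$. The total weight inside classes drops by at least
$\eta/2$, so this stops after $O(n)$ moves. By Corollary~\ref{cor:local}, for $u\in V_j$ and all
$y\in B(S,\eps/4)$,
\begin{equation}\label{eq:weak}
\sum_{w\in V_j\setminus\{u\}}|\Phi_{uw}(y)|\le2\eta .
\end{equation}

\medskip\noindent
\textbf{(2) A ratio hardly depends on its own class.} Let $u\in V_j$. Let $y$ agree with $x^j$ outside
$V_j$ and take values in $\{0\}\cup\D(1,\eps/4)$ on $V_j$. We claim that
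\begin{equation}\label{eq:osc}
|\rho_u(y)-\rho_u(x^j)|\le M^5\sqrt\eta .
\end{equation}
We may take $y_u=1$, so that $m_u=1-1/\rho_u$. Obtain $Y$ from $y$ by keeping each nonzero coordinate
$w\in V_j\setminus\{u\}$ independently with probability $p$, and setting it to $0$ otherwise. Summing
over these $w$,
\[
\frac d{dp}\E\,m_u(Y)=\sum_w\E\,d_w,\qquad d_w=m_u(Y^{w\leftarrow y_w})-m_u(Y^{w\leftarrow0}).
\]
By Lemma~\ref{lem:basic}, $|d_w|\le2M|\Psi_{uw}(Y)|$, so the derivative has modulus at most $M^3/2$.

On the other hand $d_w$ is independent of $Y_w$, so $\E\,d_w=p^{-1}\E(\one[Y_w\ne0]\,d_w)$. When
$Y_w\ne0$ we have $|\Psi_{uw}|\le2|\Phi_{uw}|$. By \eqref{eq:weak}, the derivative also has modulus at
most $8M\eta/p$.

Use the first bound for $p\le\sqrt\eta$ and the second for larger $p$. This gives
$|1/\rho_u(y)-1/\rho_u(x^j)|\le M^3\sqrt\eta$, and \eqref{eq:osc} follows.

\medskip\noindent
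\textbf{(3) Zero-freeness.} Suppose that $s_u$ is at distance $d\le r$ from $0$ or $1$. Then
$s_u+\hat\rho_u(1-s_u)$ has modulus at least $1/(2M)$ or $1/2$ respectively. So $y_u(s)$ is within
$2Md\le\eps/4$ of the same endpoint. By \eqref{eq:Q} and (Z1), $Q\ne0$ on $\gD_r^V$. This covers the
points within $\delta_0$ of $x^j+\theta\one_{V_j}$ for $\theta\le r/2$.

Now fix the coordinates outside $V_j$ within $\delta_0$ of $x^j$, and let those in $V_j$ range over
$\Omega=\{0\}\cup\D(1,r)$. Since $\rho_u(y)=1+m_u(y^{u\leftarrow0})$, Lemma~\ref{lem:basic}(2) shows that
the outer coordinates change $\rho_u$ by at most $M^3\delta_0$. With \eqref{eq:osc} we get, for
$u\in V_j$,
\[
|\rho_u^Q-1|\le M\big(M^5\sqrt\eta+M^3\delta_0+\delta_0\big)\le r^2/16 .
\]
Lemma~\ref{lem:convex} with $U=V_j$ covers $\theta\ge r/2$. \qed

\section{Proof of Lemma \ref{lem:sample}}

Write $T_k[\cdot]$ for the sum of the Taylor coefficients in $z$ of order at most $k$. By \eqref{eq:Q},
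it suffices to estimate $T_k[\ln P(y(s(z)))]$. For a nonempty edge set $F$ define
\[
\phi_F(y,t)=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}\ln P(y,t\one_{F'}).
\]
Then $\ln P(y,t)=\ln P(y,0)+\sum_F\phi_F(y,t)$. By (L2), the first term is a sum over single vertices,
which we handle exactly. By (L1) and (L2), $\phi_F=0$ unless $F$ is connected, and $y$ may be replaced by
$y\one_{V(F)}$ in its definition.

\medskip\noindent
\textbf{(1) A bound on $\phi_F$.} Let $F$ be connected with $j$ edges. Let $d_v$ be the degree of $v$ in
$F$, and put $d_e=\max(d_v,d_w)$ for $e=vw$. The polydisc $|t_e|\le\max(1,1000/(J_ed_e))$, $e\in F$, is
allowed in (Z3).

Let $t$ lie in this polydisc and let $\|y\|\le\eps/2$. The polynomial
$\zeta\mapsto P(\zeta y\one_{V(F)},t\one_{F'})$ has degree at most $j+1$ and no zero in $\D(0,2)$. So its
logarithm at $1$ has modulus at most $j+1\le2^j$, and $|\phi_F|\le4^j$. Moreover $\phi_F$ vanishes when
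$t_e=0$ for some $e\in F$. The Schwarz lemma in each $t_e$ gives
\begin{equation}\label{eq:phi}
|\phi_F(y,\one)|\le(4/1000)^j\prod_{e\in F}J_ed_e .
\end{equation}

\medskip\noindent
\textbf{(2) Sampling $F$.} Choose a rooted plane tree, giving probability $8^{-j}$ to each tree with
$j\ge1$ edges. There are at most $4^j$ such trees. Label the root by a uniform vertex. Label each child
of a node labelled $v$ by $w$ with probability $J_{vw}$. Abort with the leftover probabilities, and also
if two tree edges receive the same pair of labels. Otherwise output the set of pairs obtained. A
connected $F$ is output with probability
\[
\pi(F)=\frac{N(F)}{n\,8^j}\prod_{e\in F}J_e ,
\]
where $N(F)$ counts the labelled plane trees whose edges correspond bijectively to $F$.

We can compute $N(F)=\sum_vN(v,F)$ in time $2^{O(j)}$. Indeed $N(v,\emptyset)=1$, and splitting off the
first child of the root gives
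\[
N(v,F)=\sum_{vw\in F}\ \sum_{F'\subseteq F\setminus\{vw\}}N(w,F')\,N\big(v,F\setminus(F'\cup\{vw\})\big).
\]

To bound $N(F)$ from below, let each edge be \emph{owned} by an endpoint of largest degree, and let $v$
own $o_v$ edges. Fix a rooted spanning tree of $F$, and hang each remaining edge as a leaf below its
owner. The node of $v$ has at least $o_v-1$ children, which can be ordered freely. So
$N(F)\ge\prod_v(o_v-1)_+!$, and
\[
\prod_ed_e=\prod_vd_v^{o_v}\le\prod_vo_v!\,e^{d_v}\le(2e^2)^jN(F)\le15^jN(F).
\]
With \eqref{eq:phi}, this gives $|\phi_F(y,\one)|\le2^{-j}n\,\pi(F)$ for $\|y\|\le\eps/2$.

\medskip\noindent
\textbf{(3) The estimator.} There is a constant $r_0\in(0,1)$ such that $y(s(z))$ is holomorphic and of
norm at most $\eps/2$ for $|z|\le r_0$. By Cauchy's estimate,
\[
|T_k[\phi_F]|\le2^{-j}\Lambda\,\pi(F),\qquad\Lambda=n(k+1)r_0^{-k}.
\]
The sets with $j>\log_2(2\Lambda/\xi)$ contribute at most $\xi/2$ in total, and we abort on them as well.
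Output $T_k[\phi_F]/\pi(F)$, or $0$ after an abort. This estimator has bias at most $\xi/2$ and modulus at
most $\Lambda$. It is computed from the values $P(\one_U,\one_{F'})$ with $U\subseteq V(F)$ and
$F'\subseteq F$, in time $2^{O(j)}$ times a polynomial. By Chebyshev's inequality, the average of
$O(\Lambda^2\xi^{-3})$ independent copies has the required accuracy. \qed

\section{Proof of the Second Part of Theorem \ref{thm:dich}}\label{app:hard}

\textbf{(1) A gadget.} Fix $\eps>0$. Some member of $\gF$ is not $\eps/2$-stable. Since $\gF$ is closed
under pinning, some member has $Z=0$ after its vertex weights are changed by at most $\eps/2$. All further
changes to this system will be arbitrarily small.

As a function of additive shifts of the vertex weights, $Z$ is a multi-affine polynomial without constant
term. It is not identically zero, because the all-zero configuration has edge weight $1$. Choose a monomial
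of least degree with nonzero coefficient. Give small nonzero values to all but one of its variables, and
the value $0$ to all other shifts. Then $Z=0$ and $\partial Z/\partial b_v(a)\ne0$ for some $v$ and $a$.

Write $Z=\sum_{a'}Z_{a'}$ according to the spin of $v$. Move all weights other than $b_v(a)$ to nearby
values with rational real and imaginary parts, keeping zero entries of the matrices zero. We can do so with
$\sum_{a'\ne a}Z_{a'}\ne0$, since this sum is a nonzero polynomial in the vertex weights. Then solve the
linear equation $Z=0$ for $b_v(a)$. We obtain a fixed rational system with $Z=0$ and at least two nonzero
terms $Z_{a'}$. In particular $Z_c\ne0$ for some spin $c\ge1$.

\medskip\noindent
\textbf{(2) Edge covers.} Let $G$ be a bipartite graph with $2\nu$ vertices and $m$ edges. Take one copy of
the gadget for each vertex. For each edge $e$ of $G$, join the two copies of $v$ by the matrix with entry
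$1+f_e$ at $(c,c)$ and $1$ elsewhere. If $\sum_e|f_e|\le\eps/4$, this is an $\eps$-perturbation of a member
of $\gF$.

Expand the product over the new edges. A copy touched by a chosen edge contributes $Z_c$, and an untouched
copy contributes $Z=0$. So the partition function equals
\[
Z_c^{2\nu}\sum_{F\text{ edge cover of }G}\ \prod_{e\in F}f_e .
\]

\medskip\noindent
\textbf{(3) Counting perfect matchings.} Let $e$ be an edge in some perfect matching of $G$. Let $N_1\ge1$
and $N_0$ count the perfect matchings with and without $e$. Put $f_e=-\theta x$ with $x\in[0,2^{m+1}]$, and
give all other edges the value $\theta$. Here $\theta=2^{-Cm}$, and $C$ is a large constant depending on
$\eps$.

The partition function divided by $Z_c^{2\nu}\theta^\nu$ is $W_0-xW_1$, where $0\le W_i-N_i\le\theta2^m$.
An approximation within relative error $1/2$ reveals the sign of this real number. So binary search finds
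$W_0/W_1$ to any polynomial number of bits. This ratio is within $\theta2^{2m+1}$ of $N_0/N_1$, whose
denominator is at most $2^m$. Hence continued fractions recover $N_0/N_1$ exactly.

The number of perfect matchings of $G$ is $N_1(1+N_0/N_1)$. Here $N_1$ is the corresponding number for $G$
with the ends of $e$ removed, so we recurse. Counting perfect matchings in bipartite graphs is \#P-hard
\cite{Val}. \qed

\section{Proof of Theorem \ref{thm:per}}\label{app:per}

For $v\ne w$, choose rational $J_{vw}$ between $(|a_{vw}|+|a_{wv}|)/(4D)$ and twice this number. The
polynomial $P(y,t)=\per(I-Y+YA(t))$ is local, and $P(\one,\one)=\per A$. The value $P(\one_U,\one_F)$ is a
permanent of order $|U|$, so it can be computed with $2^{O(|U|)}$ operations.

Conjugation by an invertible diagonal matrix preserves the permanent. By continuity, for all $y$,
\[
P(y,t)=\per\big(I-Y+Y^{1/2}A(t)Y^{1/2}\big).
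\]
Take square roots near $1$ for the coordinates near $1$, and let $S$ be the set of these coordinates. In each
of the cases (Z1), (Z2) and (Z3) with parameter $\eps'$, the last matrix differs from $A_S$ by
$O_D(\sqrt{\eps'})$ in the norm $\|\cdot\|_*$. So $P$ is $\eps'$-stable for some $\eps'=\eps'(D,\eps)$, and
Theorem~\ref{thm:poly} applies. An $\eps/2$-perturbation of an $\eps$-stable matrix is $\eps/2$-stable. This
proves the algorithmic statements.

For hardness, fix $\eps>0$. Some $\eps/2$-perturbation of a member of $\gF$ has permanent $0$. Apply the
least-degree argument of Appendix~\ref{app:hard} to shifts of its entries, and then solve for one entry. This
gives a nearby rational matrix $\Gamma$ with $\per\Gamma=0$ and $\per\Gamma^{ij}\ne0$, where $\Gamma^{ij}$
omits some row $i$ and some column $j$.

Let $B$ be a $\nu\times\nu$ matrix with $\|B\|_*\le\eps/4$. Take the direct sum of $\nu$ copies of $\Gamma$,
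and add $B_{ab}$ in row $i$ of copy $a$ and column $j$ of copy $b$. Expand the permanent in the added entries.
In a nonzero term, each copy supplies both its row $i$ and its column $j$ to these entries, or neither. In the
second case the copy contributes $\per\Gamma=0$. So the permanent equals $(\per\Gamma^{ij})^\nu\per B$.

Let $B$ be $\theta$ times the biadjacency matrix of $G$, with the entry of $e$ multiplied by $-x$. Then
$\per B=\theta^\nu(N_0-xN_1)$, and we conclude as in Appendix~\ref{app:hard}. \qed

\end{document}
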